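# Algebraic lower bounds on entanglement growth in disordered chains with random power-law interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disordered chains with interactions decaying as $1/r^b$ display an algebraic growth of entanglement entropy, $S_{vN}\propto t^\gamma$. Simulations of short chains have suggested a universal value $\gamma_c\simeq1/3$ at the many-body localization transition, and smaller values inside the localized phase. For microscopic Hamiltonians whose interactions have a random component, however weak, we prove an inequality between entanglement and transport. It gives $\gamma\ge 2/(2b-1)$ whenever transport is slower than any power of time. This exponent is optimal and does not depend on disorder strength, hopping or filling. It exceeds $1/3$ for all $b<7/2$, including the dipolar case. For the thermofield double state away from half filling, we prove algebraic growth at every disorder strength with no assumption on transport.

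---

Strong disorder can suppress transport in an interacting quantum system, a phenomenon known as many-body localization (MBL) [1]. Entanglement nevertheless keeps spreading. For short-range interactions it grows logarithmically, which is explained by dephasing between local integrals of motion (LIOMs) [2].

For power-law interactions, LIOM estimates and simulations give algebraic growth instead, with exponents such as $1/(b+1)$ or $1/b$ [3–5]. Deng, Masella, Pupillo and Santos [6] followed the exponent as a function of disorder in chains of up to 22 sites. They found $\gamma_c\simeq0.33$ at the transition and a decrease at stronger disorder. They proposed that $\gamma_c$ is the same for all decay powers, fillings, initial states and models studied, including an extended Hubbard model (EHM) with random signs.

These laws have remained unproved, and the stability of MBL under power-law interactions is itself debated [7–9]. Rigorous work provides a linear upper bound for rapidly decaying interactions [10], logarithmic upper bounds for short-range localized chains [11], and a volume law at infinite time [12]. Growth laws have also been computed in short-range commuting models [13]. We know of no algebraic lower bound for the microscopic Hamiltonians.

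In this Letter we prove such a bound, without assuming LIOMs or weak hopping. It shows that the proposed exponent $1/3$ cannot be universal at long times unless transport is also algebraic. In two settings we control transport as well, and obtain unconditional results. Complete proofs are in the Supplementary Material (SM).

***Model.–*** We study hard-core bosons on a ring with an even number $L$ of sites,

$$
H=-J\sum_{i<j}\frac{u_{ij}}{|i-j|^a}(\hat b_i^\dagger \hat b_j+{\rm h.c.})+\sum_{i<j}V_{ij}n_in_j+\sum_j\epsilon_jn_j,\qquad V_{ij}=\frac{V_0+Vv_{ij}}{|i-j|^b}.\tag{1}
$$

Here $|i-j|$ is the distance on the ring, $1<a\le\infty$ and $1<b<\infty$. The variables $\epsilon_j$, $u_{ij}$ and $v_{ij}$ are independent, and identically distributed within each family. The $\epsilon_j$ are uniform in $[-W,W]$. The $u_{ij}\in[-1,1]$ are not identically zero and may be constant. The $v_{ij}$ are bounded, with mean zero and variance one. Unless stated otherwise, $V>0$.

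The choice $a=\infty$, $V_0=0$, $u_{ij},v_{ij}=\pm1$ is the random-sign EHM of Refs. [6,7]. For $u_{ij}=1$ and small $V$, Eq. (1) is an arbitrarily weak perturbation of the XY, XXZ and EHM chains of Ref. [6].

***Entanglement entropy.–*** The initial state $|x\rangle=\bigotimes_j|x_j\rangle$ has independent, identically distributed factors, drawn independently of $H$. Its average is required to be the infinite-temperature state at filling $0<\nu<1$,

$$\rho=\bigotimes_j{\rm diag}(1-\nu,\nu).$$

Let $\sigma^2$ be the mean quantum variance of $n_j$ in $|x_j\rangle$. There are two cases.

- *Fock states* have $\sigma=0$. Each site is occupied with probability $\nu$.
- *Superposition states* have $\sigma>0$. Examples are random points on the Bloch sphere, and random Fock states tilted by an arbitrarily small angle with random phases. In this case each site may also carry a spectator qubit on which $H$ does not act.

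We write $\psi(t)=e^{-iHt}|x\rangle$. The von Neumann entropy of one half of the ring is $S_{vN}(t)$, and $\bar S(t)$ is its average over $H$ and $x$.

***Transport.–*** Measure a quantity $O_I$ of an interval $I$ in the state $\rho$, evolve for a time $s$, and measure it again. Calling the outcomes $\xi$ and $\xi'$, we define

$$
Q(t)=\max_{s\le t,\ |I|\le L/2}\ \mathbb E|\xi'-\xi|,\tag{2}
$$

where $\mathbb E$ includes the disorder average. For superposition states, $O_I$ is the particle number $N_I$. For Fock states it is the energy $H_I$, the sum of the terms of Eq. (1) inside $I$. A localized phase has bounded $Q$, whereas diffusion gives $Q\sim t^{1/4}$.

***Universal bound on the entropy growth.–*** Let

$$\gamma_*=\frac{2}{2b-1}.$$

Constants $c,C>0$ may depend on the model and on the initial ensemble, but not on $t$ or $L$.

**Theorem 1.** *Consider superposition states with any $J$ and $W$, or Fock states with $J\ne0$ and $W$ above a threshold $W_0$ set by the other parameters. For all $t\ge1$ and $L\ge Ct^C$,*

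$$
1+\bar S(t)\ \ge\ c\,\frac{t^{\gamma_*}}{[1+Q(t)]^{10}}.\tag{3}
$$

*Suppose instead that the $v_{ij}$ are Gaussian and that $n_in_j$ is replaced by $(n_i-\nu)(n_j-\nu)$. Then, for superposition states, the power $10$ can be replaced by $2b\gamma_*$.*

The length $r\sim t^{\gamma_*}$ is where the usual second-moment estimate of the dephasing, $t^2\sum_{j>r}j^{-2b}$, reaches one. The difficulty is to show that this dephasing produces an entropy proportional to $r$, and that the remaining dynamics cannot undo it.

We divide the chain into blocks long enough that their charge or energy is nearly conserved. If the entropy were small, each half would have almost no information about most blocks in the other half. The right half would then retain coherence between different values of its own block variables. Redrawing the couplings of one site on the left imprints the variable of its block on this coherence. The redrawn sample has the same distribution as the original, so the right half must have had that information after all.

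***Entropy growth at the MBL transition.–*** Equation (3) gives an inequality between exponents.

**Corollary.** *In the setting of Eq. (3), suppose that $\bar S(t)\le Ct^\gamma$ and $Q(t)\le Ct^\zeta$ for all $t\ge1$ and all large $L$, with $\gamma,\zeta\ge0$. Then*

$$\gamma+10\zeta\ \ge\ \frac{2}{2b-1}.\tag{4}$$

Hence $\gamma\ge\gamma_*$ in any phase without transport. The same holds at a transition where transport is slower than any power, as predicted for short-range MBL [14]. For the random-sign EHM this gives $\gamma\ge2/3$ at $b=2$ and $\gamma\ge2/5$ at $b=3$, both above the value $0.33$ of Ref. [6]. Moreover, $\gamma_*$ exceeds $1/b$ and $1/(b+1)$ for every $b$.

Equation (3) holds at each finite time. It therefore remains valid if rare regions eventually restore transport [8].

***Entropy growth at arbitrary disorder.–*** The factor $Q$ can be removed in two cases.

First, let $a=\infty$ and let $u_{i,i+1}$ vanish with any positive probability. The particle number of each connected cluster is conserved, so $Q\le C$, although the clusters interact and exchange energy. Superposition states then obey $1+\bar S(t)\ge ct^{\gamma_*}$ for every $W$.

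Second, keep the hopping arbitrary and prepare each site with its spectator in the state $\sqrt{1-\nu}\,|00\rangle+\sqrt\nu\,|11\rangle$. This is the thermofield double of $\rho$. Its entropy vanishes initially, and equals the operator entanglement [15] of $e^{-iHt}\sqrt\rho$.

**Theorem 2.** *For the thermofield double with $\nu\ne1/2$, any $J$ and $W$, $t\ge1$ and $L\ge Ct^C$,*

$$
1+\max_{s\le t}\bar S(s)\ \ge\ c\,t^{\gamma_*/11}.\tag{5}
$$

*In the Gaussian model of Theorem 1 the exponent can be replaced by $2/(6b-1)$.*

Here algebraic growth holds whether the chain is localized, critical or thermal. The reason is that, away from half filling, every transferred particle costs a fixed amount of entanglement.

***Entropy growth in the diagonal model.–*** The case $J=0$, where $Q=0$ for superposition states, shows how far Theorem 1 can go.

**Theorem 3.** *Let $J=0$ and $t\ge2$. Every initial product state obeys $S_{vN}(t)\le Ct^{\gamma_*}$. On an open chain with uniform interactions ($V=0$) it obeys $S_{vN}(t)\le C\ln^3t$.*

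Thus $\bar S(t)$ is exactly of order $t^{\gamma_*}$ at long times for superposition states with $J=0$ and $V>0$. The exponent in Eq. (3) cannot be raised in general. The second bound shows that the randomness cannot simply be dropped. Uniform interactions couple the two halves through only a few collective variables, a mechanism related to that of Ref. [16].

***Conclusions.–*** Random power-law interactions force an entanglement growth of at least $t^{2/(2b-1)}$ when there is no transport. This is incompatible with an asymptotic exponent $1/3$ for $b<7/2$.

Our constants are small, so the bounds do not contradict finite-time fits on short chains. They do not cover the single density-wave initial state. The asymptotic exponents for strictly uniform interactions with $J\neq0$ also remain open, as does an unconditional bound with neither spectators nor diluted hopping.

---

# Supplementary Material

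We prove Theorems 1–3. Section I contains two general lemmas. Sections II–V prove Theorem 1, and Secs. VI and VII prove Theorems 2 and 3.

We use the following conventions. $\mathbb E$ averages over all randomness. Let $X(s)=e^{iHs}Xe^{-iHs}$ and $\tau(X)={\rm Tr}\rho X$. On number-conserving operators $\tau$ is a trace, so the norms $\|X\|_p=(\mathbb E\,\tau|X|^p)^{1/p}$ obey Hölder's inequality and are invariant under the evolution. The ordinary trace norm is $\|\cdot\|_{\rm tr}$. If $X$ conserves the particle number and does not depend on $x$, then

$$\mathbb E\|X\psi(s)\|^2=\|X\|_2^2.\tag{S1}$$

For the two measurements in Eq. (2), and any real function $f$,

$$\|f(O_I)(s)-f(O_I)\|_2^2=\mathbb E|f(\xi')-f(\xi)|^2.\tag{S2}$$

## I. Correlations in weakly entangled states

Let $\psi$ be a pure state of two parts $A$ and $B$. For Hermitian $F$ on $B$ define

$$k_\psi(F)=\sup_O\frac{\langle OF\rangle^2}{\langle O^2\rangle},$$

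where $O$ runs over Hermitian operators on $A$. This is the squared length of the projection of $F\psi$ onto the real subspace $\{O\psi\}$. It is therefore a quadratic form in $F$, bounded by $\|F\psi\|^2$. For operators on $A$ we exchange the two parts.

Let $Y_1,\dots,Y_M$ be commuting observables on one part, with outcomes $z_\alpha=\pm1$. Let $\bar z_\alpha$ be the mean of $z_\alpha$ given the earlier outcomes, set to zero when those have probability zero. We regard it as a function of $Y_1,\dots,Y_{\alpha-1}$ and call $Y_\alpha-\bar z_\alpha$ the *innovation*. Innovations have operator norm at most $2$. The vectors $(Y_\alpha-\bar z_\alpha)\psi$ are orthogonal and have length at most $1$.

The first lemma is a chain-rule argument of the kind used in Ref. [17].

**Lemma 1.** $\sum_\alpha k_\psi(Y_\alpha-\bar z_\alpha)\le2S_{vN}(\psi)$.

*Proof.* Suppose the $Y_\alpha$ act on $B$, and measure $O$ on $A$ with outcome $o$. The Cauchy–Schwarz, Pinsker and data-processing inequalities give

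$$\langle O(Y_\alpha-\bar z_\alpha)\rangle^2\le\langle O^2\rangle\,\mathbb E\big(\mathbb E[z_\alpha|o,z_{<\alpha}]-\bar z_\alpha\big)^2\le2\langle O^2\rangle\,\mathcal I(z_\alpha:A|z_{<\alpha}),$$

where $\mathcal I$ is the mutual information. These terms sum to $\mathcal I(z:A)\le S_{vN}$. ∎

**Lemma 2.** *Let $\psi,\psi'$ be unit vectors with $d=\|\psi-\psi'\|$. Let $G,G'$ be the $\alpha$-th innovations, in these two states, of the same observables on $A$. For Hermitian $F$ on $B$ with $\|F\|\le\Lambda$,*

$$|{\rm Im}\langle\psi|GF|\psi'\rangle|\le C\Lambda\Big[\sqrt{k_\psi(G)}+\sqrt{k_{\psi'}(G')}+d^2\Big]+C\sqrt{k_\psi(F)}.$$

*Proof.* By scaling take $\Lambda=1$, and put $\phi=k_\psi(F)^{1/4}$. Let $\varrho$ be the reduced state of $\psi$ on $B$. Let $P$ project onto the positive part of $\varrho-F\varrho F$, and let $P^\perp=1-P$.

The Powers–Størmer inequality [18] states that ${\rm Tr}X+{\rm Tr}X'-\|X-X'\|_{\rm tr}\le2{\rm Tr}\sqrt X\sqrt{X'}$ for $X,X'\ge0$. It gives

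$$\|P^\perp\psi\|^2+\|PF\psi\|^2\le{\rm Tr}\sqrt\varrho\sqrt{F\varrho F}\le\|\sqrt\varrho F\sqrt\varrho\|_{\rm tr}\le\phi^2 .$$

The last step holds because, by the Schmidt decomposition, the trace norm is the maximum of $\langle OF\rangle$ over Hermitian contractions $O$ on $A$.

The operator $\Omega=i[F,P]=i(P^\perp FP-PFP^\perp)$ is a Hermitian contraction on $B$, and $\|\Omega\psi-iF\psi\|\le2\phi$. Expanding in $\psi'-\psi$, and using that $\langle\psi|GF|\psi\rangle$ is real,

$$\langle\psi'|G\Omega|\psi'\rangle-\langle\psi|G\Omega|\psi\rangle=2\,{\rm Im}\langle\psi|GF|\psi'\rangle+O(\phi d+d^2).$$

By definition, $|\langle\psi|G\Omega|\psi\rangle|\le\sqrt{k_\psi(G)}$ and $|\langle\psi'|G'\Omega|\psi'\rangle|\le\sqrt{k_{\psi'}(G')}$.

It remains to compare $G$ with $G'$. Let $\Pi$ project onto one value of $z_{<\alpha}$. The two conditional means are expectations of $Y_\alpha$ in the normalized vectors $\Pi\psi$ and $\Pi\psi'$. They differ by at most $4\|\Pi(\psi-\psi')\|/\|\Pi\psi'\|$, so $\|(G-G')\psi'\|\le4d$. Since $G-G'$ acts on $A$,

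$$|\langle\psi'|(G-G')\Omega|\psi'\rangle|\le2\|P^\perp\psi'\|\,\|(G-G')\psi'\|\le8d(\phi+d).$$

The inequality $2\phi d\le\phi^2+d^2$ completes the proof. ∎

## II. Slow block variables

We use nearly conserved quantities to bound a time average from below, in the spirit of Mazur [19]. Fix $t$ and a small $\delta<1/2$, and set

$$\ell=\big\lceil[1+Q(t)]^2/\delta^2\big\rceil .$$

Take $KM$ consecutive blocks of $\ell$ sites, with $KM\ell\le L/2$. The numbers $\delta$, $K$ and $M$ are chosen below. Until $\delta$ is fixed, constants do not depend on it.

For a block $\alpha$ define

$$e_\alpha=\frac{O_\alpha-\tau(O_\alpha)}{\sqrt\ell},\qquad Y_\alpha={\rm sign}(e_\alpha-\theta_\alpha),\qquad y_\alpha=\langle x|Y_\alpha|x\rangle .$$

The thresholds $\theta_\alpha$ are independent and uniform in $[-R,R]$, where $R\ge1$ is a constant. The $Y_\alpha$ do not depend on couplings between different blocks.

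We have $\|e_\alpha\|_4\le C$. Indeed, the terms of $O_\alpha$ with a given range split into two families with disjoint supports. Each family is a sum of independent bounded variables under $\tau$, and the sum over ranges converges because $a,b>1$.

Two measurements of $e_\alpha$ separated by $|s|\le t$ differ by at most $\delta$ on average. The corresponding values of $Y_\alpha$ thus disagree with probability at most $\delta/2$. Equation (S2), with interpolation between the first and fourth moments, gives

$$\|e_\alpha(s)-e_\alpha\|_2\le C\delta^{1/3},\qquad\|Y_\alpha(s)-Y_\alpha\|_2^2\le2\delta.\tag{S3}$$

The next lemma says that the block outcomes stay nearly independent. Its proof adapts the relative-entropy approach to uncertainty relations [20].

**Lemma 3.** *For any $M$ of the blocks, with conditional means taken in $\psi(t)$,*

$$\frac1M\sum_\alpha\mathbb E\|(\bar z_\alpha-y_\alpha)\psi(t)\|^2\le C\delta\ln(1/\delta).$$

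*Proof.* Fix $H$ and the thresholds. Let $\Pi_z$ be the joint spectral projectors of the $Y_\alpha$, and let

$$E_z=\prod_\alpha\tfrac12[1+(1-2\delta)z_\alpha Y_\alpha].$$

Both $\Pi_z(t)$ and $E_z$ commute with $\rho$. The relative entropy of $\bigoplus_z\rho\,\Pi_z(t)$ with respect to $\bigoplus_z\rho E_z$ is therefore

$$\mathcal D=-\sum_z\tau\big(\Pi_z(t)\ln E_z\big)=-\sum_\alpha\big[\pi_\alpha\ln\delta+(1-\pi_\alpha)\ln(1-\delta)\big],$$

where $\pi_\alpha$ is the disagreement probability for $Y_\alpha$. Hence $\mathbb E\mathcal D\le CM\delta\ln(1/\delta)$.

Let $\varrho_x$ be the initial state with any spectators traced out, and $dx$ the law of $x$. Apply the measurement $\rho^{-1/2}\varrho_x\rho^{-1/2}dx$ to both states. The resulting distributions are $\langle x|\Pi_z(t)|x\rangle dx$ and $\langle x|E_z|x\rangle dx$.

In the second distribution the $z_\alpha$ are independent given $x$, with means $(1-2\delta)y_\alpha$. Data processing, the chain rule and Pinsker's inequality bound the mean of $\sum_\alpha[\bar z_\alpha-(1-2\delta)y_\alpha]^2$ under the first distribution by $2\mathcal D$. ∎

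## III. Dependence on the initial condition

The interactions couple to densities, so we need a density that correlates with $e_\alpha$. Set

$$m_\alpha=\ell^{-1/2}\sum_{i\in\alpha}\omega_i(n_i-\nu).$$

For superposition states take $\omega_i=1$, so that $m_\alpha=e_\alpha$. For Fock states take $\omega_i=(\epsilon_i+\nu\sum_{j\in\alpha\setminus i}V_{ij})/h$, where $h=W+C$ ensures $|\omega_i|\le1$. In that case

$$e_\alpha=T+U+h\,m_\alpha,$$

where $\sqrt\ell\,T$ is the hopping inside the block and $\sqrt\ell\,U=\sum_{i<j\in\alpha}V_{ij}(n_i-\nu)(n_j-\nu)$.

In both cases $\tau(m_\alpha^2)\le1/4$. Since different hopping terms are orthogonal, $\|[e_\alpha,m_\alpha]\|_2\le C\ell^{-1/2}\le C\delta$.

Write $\langle\!\langle X\rangle\!\rangle=t^{-1}\int_0^tds\;\mathbb E\,{\rm Re}\langle\psi(s)|X|\psi(s)\rangle$.

**Lemma 4.** *Under the hypotheses of Theorem 1 there is a constant $\chi>0$ such that*

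$$\langle\!\langle(e_\alpha-\langle x|e_\alpha|x\rangle)\,m_\alpha\rangle\!\rangle\ge\chi-C\delta^{1/3}.$$

*Proof.* Drop the block index, and let $\bar X=t^{-1}\int_0^tX(s)ds$. By Eq. (S3), the left side equals

$$\mathbb E\,{\rm Re}\langle x|(e-\langle x|e|x\rangle)\,\bar m|x\rangle+O(\delta^{1/3}).$$

For superposition states we may also replace $\bar m$ by $e$, which gives $\chi=\sigma^2$.

For Fock states, $(e-\langle x|e|x\rangle)|x\rangle=T|x\rangle$, so the main term is $\mathbb E\tau(T\bar m)$. Insert $hm=e-T-U$ and use $\tau(Te)=\tau(T^2)$:

$$h\,\mathbb E\tau(T\bar m)\ge\|T\|_2^2-\|\bar T\|_2\,\|T+U\|_2-C\delta^{1/3}.$$

We have $\|T\|_2\ge c$ and $\|T+U\|_2\le C$, uniformly in $W$. It suffices to show that $\|\bar T\|_2\le CW^{-1/3}$ for $W\ge1$, with $C$ independent of $W$.

Divide $[0,t]$ into equal intervals of length $s_0\in[W^{-1/3}/2,W^{-1/3}]$. The averages of $T(s)$ over these intervals have equal norms, so we bound the first one. Let $T^0(s)$ be the evolution of $T$ under $H^0=\sum_j\epsilon_jn_j$.

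For each pair of ranges, $[H-H^0,T^0(s)]$ consists of $O(\ell)$ terms. Each has zero mean under $\tau$ and overlaps $O(1)$ others, and terms with disjoint supports are orthogonal. Summing over ranges gives $\|[H-H^0,T^0(s)]\|_2\le C$. By Duhamel's formula, $\|T(s)-T^0(s)\|_2\le Cs_0$ for $s\le s_0$.

Averaging $T^0(s)$ multiplies each of its orthogonal terms by a factor of modulus $|{\rm sinc}[(\epsilon_i-\epsilon_j)s_0/2]|$. The mean square of this factor is at most $C/(Ws_0)$. Thus

$$\|\bar T\|_2\le Cs_0+C(Ws_0)^{-1/2}\le CW^{-1/3}.\qquad∎$$

## IV. Response between distant blocks

For $\alpha\ne\beta$ let

$$\Gamma_{\alpha\beta}=\langle\!\langle(Y_\alpha-y_\alpha)(Y_\beta-y_\beta)m_\alpha m_\beta\rangle\!\rangle .$$

By Eq. (S1), $|\Gamma_{\alpha\beta}|\le1$. Divide the blocks into $K$ groups of $M$ consecutive blocks.

**Lemma 5.** *There are constants $R$, $K$ and $\kappa>0$ with the following property. For small $\delta$ and large $M$, two non-adjacent groups $\mathcal A,\mathcal B$ satisfy $M^{-2}\sum_{\alpha\in\mathcal A,\beta\in\mathcal B}\Gamma_{\alpha\beta}\ge\kappa$.*

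*Proof.* The average of $Y_\alpha$ over $\theta_\alpha$ is $\tilde e_\alpha/R$, where $\tilde e_\alpha$ is $e_\alpha$ clipped to $[-R,R]$. Write

$$(\tilde e_\alpha-\langle x|\tilde e_\alpha|x\rangle)m_\alpha=X_\alpha+iX'_\alpha$$

with $X_\alpha,X_\alpha'$ Hermitian. Operators on different blocks commute, so

$$R^2\Gamma_{\alpha\beta}=\langle\!\langle X_\alpha X_\beta-X'_\alpha X'_\beta\rangle\!\rangle .$$

Clipping does not increase differences of eigenvalues. Hence $\|X'_\alpha\|_2\le\|[e_\alpha,m_\alpha]\|_2\le C\delta$.

Also $\|e_\alpha-\tilde e_\alpha\|_2\le\|e_\alpha\|_4^2/R$. For a large constant $R$ and small $\delta$, Lemma 4 therefore gives $\langle\!\langle X_\alpha\rangle\!\rangle\ge\chi/2$. By Jensen's inequality,

$$\sum_{\alpha\ne\beta}\langle\!\langle X_\alpha X_\beta\rangle\!\rangle=\Big\langle\!\!\Big\langle\Big(\sum_\alpha X_\alpha\Big)^2-\sum_\alpha X_\alpha^2\Big\rangle\!\!\Big\rangle\ge(KM\chi/2)^2-CR^2KM.$$

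So the mean of $\Gamma_{\alpha\beta}$ over all pairs is at least $2\kappa:=\chi^2/(8R^2)$. Pairs in equal or adjacent groups form a fraction at most $4/K$. Choosing $K\ge4/\kappa$ proves the claim. ∎

Each group has $r=M\ell$ sites, and $r\le|i-j|\le Kr$ for $i\in\mathcal A$, $j\in\mathcal B$. The choice of groups is not random. Choose halves $A\supset\mathcal A$ and $B\supset\mathcal B$ of the ring. By translation invariance of the distributions, their mean entanglement entropy is $\bar S(t)$.

Let $\psi=\psi(t)$. Let $G_\alpha$ and $F_\beta$ be the innovations in $\psi$ of the groups $\mathcal A$ and $\mathcal B$. Define $\Phi(X)=t^{-1}\int_0^tX(-s)ds$, so that

$$\Phi(X)\psi=\frac1t\int_0^te^{-iH(t-s)}X\psi(s)\,ds .$$

We claim that, for small $\delta$,

$$\frac1{M^2}\sum_{\alpha,\beta}\mathbb E\,{\rm Re}\langle\psi|G_\alpha F_\beta\,\Phi(m_\alpha m_\beta)|\psi\rangle\ge\frac{3\kappa}4.\tag{S4}$$

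By Lemma 3, replacing $G_\alpha F_\beta$ by $(Y_\alpha-y_\alpha)(Y_\beta-y_\beta)$ costs $O(\sqrt{\delta\ln(1/\delta)})$. By Eqs. (S1) and (S3), commuting this product through $e^{-iH(t-s)}$ costs $O(\sqrt\delta)$. What remains is the mean of $\Gamma_{\alpha\beta}$. We now fix $\delta$ so that Eq. (S4) holds.

The corresponding response for single sites is

$$w=\frac1{r^2}\sum_{i\in\mathcal A,\,j\in\mathcal B}\mathbb E\,\omega_i\omega_j\,{\rm Re}\langle\psi|G_{\alpha(i)}F_{\beta(j)}\Phi(n_in_j)|\psi\rangle,$$

where $\alpha(i)$ and $\beta(j)$ are the blocks containing $i$ and $j$. Insert $\ell^{-1}\sum_{i\in\alpha}\omega_in_i=m_\alpha/\sqrt\ell+\nu\bar\omega_\alpha$, where $\bar\omega_\alpha$ is the block mean of $\omega_i$.

The term with $m_\alpha m_\beta$ is at least $3\kappa/(4\ell)$. Every other term contains one of the vectors $M^{-1}\sum_\beta\bar\omega_\beta F_\beta\psi$ or $M^{-1}\sum_\alpha\bar\omega_\alpha G_\alpha\psi$. By orthogonality these have length at most $M^{-1/2}$. Therefore

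$$w\ge\frac{\kappa}{2\ell}\qquad\text{for }M\ge C\ell^2.\tag{S5}$$

## V. Resampling of the interactions

Comparing samples that differ in part of their disorder is a classical device for random systems [21]. Here we apply it to the time-evolved state.

Put $\lambda_{ij}=V|i-j|^{-b}$ and $\lambda=Vr^{-b}$, so that $K^{-b}\lambda\le\lambda_{ij}\le\lambda$ between the two groups. Let

$$\eta=t\lambda\sqrt r=tVr^{1/2-b}.$$

Fix $i\in\mathcal A$, in block $\alpha$. Replace the $v_{ij}$ with $j\in\mathcal B$ by independent copies $v'_j$. This adds to $H$ the term

$$D=n_i\sum_{j\in\mathcal B}\lambda_{ij}(v'_j-v_{ij})n_j .$$

For each occupation pattern $D$ is a sum of independent centered variables, so $\|D\|_4\le C\lambda\sqrt r$. Let $\psi'=e^{-i(H+D)t}|x\rangle$. Duhamel's formula, Eq. (S1) and Hölder's inequality give

$$\mathbb E\|\psi'-\psi\|^2\le C\eta^2,\qquad\mathbb E\|\psi'-\psi+it\Phi(D)\psi\|^2\le C\eta^4.\tag{S6}$$

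We detect the change with the operator

$$F=r^{-1/2}\sum_{j\in\mathcal B}\omega_j\frac{\lambda}{\lambda_{ij}}\,v'_j\,F_{\beta(j)},$$

which obeys $\mathbb E\|F\psi\|^2\le C$. None of $\psi$, $G_\alpha$, $F_\beta$, $\omega_j$ and $\Phi$ depends on $v'$. The average of $v'_j(v'_{j'}-v_{ij'})$ over $v'$ is one if $j=j'$ and zero otherwise. Equation (S6) then gives

$$\frac1r\sum_{i\in\mathcal A}\mathbb E\,\omega_i\,{\rm Im}\langle\psi|G_\alpha F|\psi'\rangle=-\eta w+O(\eta^2).\tag{S7}$$

We bound the same quantity with Lemma 2, using three facts.

1. Resampling leaves the joint law of the state and the $Y$'s unchanged. Hence $\mathbb Ek_{\psi'}(G'_\alpha)=\mathbb Ek_\psi(G_\alpha)$. By Lemma 1, the mean of this over $i$ is at most $2\bar S/M$.
2. Since $k_\psi$ is a quadratic form, cross terms vanish on averaging over $v'$. Thus $\mathbb Ek_\psi(F)\le C\bar S/M$.
3. Let $\tilde F$ be $F$ clipped to $[-\Lambda,\Lambda]$, with $\Lambda\ge1$. On each joint eigenspace of the $Y_\beta$, $F$ is a sum of independent centered terms of size $O(r^{-1/2})$. Hoeffding's inequality gives $\mathbb E\|(F-\tilde F)\psi\|^2\le Ce^{-c\Lambda^2}$.

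Apply Lemma 2 to $\tilde F$, noting that $\sqrt{k_\psi(\tilde F)}\le\sqrt{k_\psi(F)}+\|(F-\tilde F)\psi\|$. Together with Eq. (S7), this yields

$$\eta w\le C_0\Lambda\Big(\sqrt{\bar S/M}+\eta^2\Big)+C_0e^{-c\Lambda^2}.\tag{S8}$$

*Proof of Theorem 1.* Choose

$$\Lambda=C_1\sqrt{\ln2\ell},\qquad\eta_*=\frac{\kappa}{8C_0\ell\Lambda},$$

and let $M$ be the smallest integer for which $\eta\le\eta_*$. Then

$$M\ell\ge(tV/\eta_*)^{\gamma_*}\ge c\,(t\ell\Lambda)^{\gamma_*}.$$

We may assume $t^{\gamma_*}\ge C_2\ell^5$ with $C_2$ large, since otherwise Eq. (3) holds trivially for small $c$. Then $M$ is large enough for Lemma 5 and Eq. (S5). By minimality, $\eta\ge2^{1/2-b}\eta_*$. Also $KM\ell$ is bounded by a power of $t$, so the blocks fit into half of the ring.

The left side of Eq. (S8) is at least $\eta\kappa/(2\ell)$. The term $C_0\Lambda\eta^2$ is at most $\eta\kappa/(8\ell)$, and so is the exponential term if $C_1$ is large. Hence $\sqrt{\bar S/M}\ge c(\ell\Lambda)^{-2}$, and

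$$\bar S\ge c\,\frac{(t\ell\Lambda)^{\gamma_*}}{\ell^5\Lambda^4}\ge c\,\frac{t^{\gamma_*}}{\ell^5}.$$

Since $\ell\le C(1+Q)^2$, this is Eq. (3).

In the Gaussian model we resample a single collective coupling for each pair of blocks. With sums over $i\in\alpha$ and $j\in\beta$, set

$$\lambda_{\alpha\beta}=\ell\Big(\sum\lambda_{ij}^{-2}\Big)^{-1/2},\qquad g_{\alpha\beta}=\frac{\lambda_{\alpha\beta}}\ell\sum\frac{v_{ij}}{\lambda_{ij}} .$$

Then $K^{-b}\lambda\le\lambda_{\alpha\beta}\le\lambda$. The variable $g_{\alpha\beta}$ is a standard Gaussian, independent of the remainders $\lambda_{ij}v_{ij}-\lambda_{\alpha\beta}g_{\alpha\beta}/\ell$. It enters $H$ through the term $\lambda_{\alpha\beta}g_{\alpha\beta}m_\alpha m_\beta$.

For fixed $\alpha$, resample these variables and take

$$D=m_\alpha\sum_\beta\lambda_{\alpha\beta}(g'_\beta-g_{\alpha\beta})m_\beta,\qquad F=M^{-1/2}\sum_\beta\frac\lambda{\lambda_{\alpha\beta}}g'_\beta F_\beta,\qquad\eta=t\lambda\sqrt M.$$

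Equations (S6)–(S8) follow as before, with Gaussian tails in place of Hoeffding's inequality. Now $w$ is the left side of Eq. (S4), so $w\ge3\kappa/4$. We can therefore take $\Lambda$ and $\eta_*$ constant. This gives $\bar S\ge cM\ge c(t/\ell^b)^{\gamma_*}$ whenever $t/\ell^b$ exceeds a constant, and the remaining case is trivial. ∎

## VI. Particle transfer in the thermofield double

The following bound is related in spirit to communication bounds based on the spread of the Schmidt spectrum [22].

**Lemma 6.** *Let $\mu=\ln[(1-\nu)/\nu]$. After any number-conserving unitary $\mathcal U$ acts on the thermofield double, the entropy of a region $I$ with its spectators is at least $|\mu|$ times the mean absolute number of particles transferred to $I$.*

*Proof.* Identify the state with the operator $\mathcal U\sqrt\rho$. Let $q$ be the particle number of $I$ minus that of its spectators. It is distributed as $\xi'-\xi$ in Eq. (2).

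By number conservation, the Schmidt vectors can be chosen as operators $O\otimes O'$ with unit Hilbert–Schmidt norms and

$$[N_I,O]=qO,\qquad[N_{I^c},O']=-qO'.$$

The corresponding Schmidt weight $p$ obeys

$$\sqrt p=\big|{\rm Tr}\,(O\otimes O')^\dagger\,\mathcal U\sqrt\rho\big|\le\|O\sqrt{\rho_I}\|_{\rm tr}\,\|O'\sqrt{\rho_{I^c}}\|_{\rm tr}.$$

Since $\rho_I\propto e^{-\mu N_I}$, we have $O\sqrt{\rho_I}=e^{\mu q/2}\sqrt{\rho_I}\,O$. By the Cauchy–Schwarz inequality, the first factor is at most $\min(1,e^{\mu q/2})$. Likewise the second is at most $\min(1,e^{-\mu q/2})$.

Thus $p\le e^{-|\mu q|}$, and $-\sum p\ln p\ge|\mu|\sum p\,|q|$. ∎

*Proof of Theorem 2.* By strong subadditivity and translation invariance, the mean entropy of an interval is concave in its length. By purity it is symmetric about $L/2$, so it is largest there. Lemma 6 then gives

$$|\mu|\,Q(t)\le\max_{s\le t}\bar S(s).$$

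The thermofield double is a superposition state with $\sigma^2=\nu(1-\nu)$. Inserting this bound into Eq. (3) proves Eq. (5). In the Gaussian model the resulting exponent is $\gamma_*/(1+2b\gamma_*)=2/(6b-1)$. ∎

## VII. Upper bounds in the diagonal model

*Proof of Theorem 3.* For $J=0$ all terms commute, so we may discard those inside either half.

Consider a site $i\in A$ at distance $d$ from $B$. Its coherence is multiplied by $\prod_{j\in B}(1-p_j+p_je^{-itV_{ij}})$, where $p_j=\langle n_j\rangle$. The smaller eigenvalue of its reduced state is thus at most

$$Ct^2\sum_{j\in B}V_{ij}^2\le C(t^{\gamma_*}/d)^{2b-1}.$$

The binary entropy of $u$ is at most $Cu^{b/(2b-1)}$, because this power is below one. So the site has entropy at most $C\min\{1,(t^{\gamma_*}/d)^b\}$. Summing over sites by subadditivity gives $S_{vN}\le Ct^{\gamma_*}$.

Now let $V=0$ on an open chain. By the same estimate, the sites with $d\ge d_1=t^C$ contribute $O(1)$ if $C$ is large. Divide the other sites of $A$ into $O(\ln t)$ shells $2^k\le d<2^{k+1}$.

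Within a shell, expand the interaction about $d_0=3\cdot2^{k-1}$. The coupling of the shell to $B$ becomes $\sum_{q\ge0}A_qB_q$, where

$$A_q=\sum_dn_d\Big(\frac{d-d_0}{d_0}\Big)^q,\qquad\|A_q\|\le d_13^{-q},\qquad\|B_q\|\le C(1+q)^b,$$

and the $B_q$ are diagonal operators on $B$.

Keep the terms with $q\le C\ln t$, and round each $A_q$ to a multiple of a sufficiently high power of $1/t$. This changes the state by at most $1/d_1$ in norm. By Fannes' inequality, it changes the entropy of the shell by $O(1)$.

The rounded operators have at most $e^{C\ln^2t}$ joint values, which bounds the Schmidt rank between the shell and everything else. Each shell therefore has entropy $O(\ln^2t)$. Subadditivity gives $S_{vN}\le C\ln^3t$. ∎
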